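\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bbR{\mathbb R}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\lc{\lesssim}
\def\meas{\operatorname{meas}}
\def\diam{\operatorname{diam}}

\begin{document}
\title[A trace theorem for space curves]
{A trace theorem for the restriction of Fourier transforms to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the Fourier restriction operator for nondegenerate
curves in $\bbR^d$, $d\ge3$, at the critical exponent $p_d$. It maps
$L^{p_d,1}(\bbR^d)$ \emph{onto} $L^{p_d}$ of affine arclength. Dually, the
functions in weak $L^{p_d'}$ with spectrum on the curve are precisely the
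extensions of $L^{p_d'}$ densities. For a class including the moment curve we
recover the norm of the density from the distribution function by an exact
formula, and we find the best constant in the trace theorem. The existence of a
density is proved for all continuous graphs of finite affine variation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\gamma:J\to\bbR^d$ be a smooth curve with image $\Gamma$, and put
\[
K=\tfrac{d(d+1)}2,\qquad
\tau=\det(\gamma',\dots,\gamma^{(d)}),\qquad
d\sigma=|\tau(t)|^{1/K}dt .
\]
Thus $\sigma$ is affine arclength measure. We consider the restriction operator
and its adjoint,
\[
\cR F(t)=\widehat F(\gamma(t)),\qquad
\cE f(x)=\int_J f(t)e^{ix\cdot\gamma(t)}d\sigma(t),
\]
where $\widehat F(\xi)=\int F(x)e^{-ix\cdot\xi}dx$. The critical exponents are
\[
p_d=\frac{d^2+d+2}{d^2+d},\qquad q_d=p_d'=K+1 .
\]
Drury \cite{D} proved that for a nondegenerate arc ($\tau\ne0$) the operator
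$\cR$ is defined on $L^p$ for all $p<p_d$. By \cite{ACK}, \cite{BGGIST} this
range cannot be enlarged. Bak, Oberlin and Seeger then established the endpoint
inequality
\begin{equation}\label{E}
\|\cR F\|_{L^{p_d}(\sigma)}\le B\|F\|_{L^{p_d,1}(\bbR^d)}
\end{equation}
in dimensions $d\ge3$. It holds for compact nondegenerate arcs and for the
entire moment curve $(t,t^2,\dots,t^d)$ (\cite{BOS}, Theorems 1.1, 1.2 and the
end of \S3). It also holds for the curves $(t,\dots,t^{d-1},P(t))$, $t\in\bbR$,
where $P$ is any polynomial (\cite{BOS2}, Theorem 1.2). In the plane it is false
\cite{BCSS}.

These results give necessary conditions for a function on $\Gamma$ to be the
restriction of a Fourier transform. One would like to know exactly which
functions occur. The classical answer of this type is due to Agmon and
H\"ormander \cite{AH}, who showed that a certain dyadic sum of weighted $L^2$
spaces has trace $L^2$. Curvature plays no role in their theorem. We show that
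\eqref{E}, which does depend on curvature, is also an exact trace theorem.

Throughout $J$ is a closed interval. We call $\gamma$ \emph{admissible} if
either $J$ is compact and $\gamma$ is injective with $\gamma'\neq0$, or
$\gamma_1(t)=t$. Curves are $C^\infty$ unless otherwise stated. When \eqref{E}
holds, $\cR$ and $\cE$ are extended by continuity to $L^{p_d,1}$ and
$L^{q_d}(\sigma)$. The \emph{spectrum} of $u$ is the support of $\widehat u$.

\begin{theorem}\label{trace}
Let $\gamma$ be an admissible curve satisfying \eqref{E}, for instance a compact
embedded nondegenerate arc in $\bbR^d$, $d\ge 3$. Then
\[
\cR\big(L^{p_d,1}(\bbR^d)\big)=L^{p_d}(\sigma).
\]
The kernel of $\cR$ is the closure in $L^{p_d,1}$ of the Schwartz functions whose
Fourier transforms vanish near $\Gamma$.
\end{theorem}

The dual statement contains a reverse extension inequality.

\begin{theorem}\label{iso}
Under the same hypotheses $\cE$ is an isomorphism from $L^{q_d}(\sigma)$ onto
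the space of all $u\in L^{q_d,\infty}(\bbR^d)$ with spectrum in $\Gamma$. In
particular
\begin{equation}\label{twosided}
\|\cE f\|_{L^{q_d,\infty}(\bbR^d)}\approx\|f\|_{L^{q_d}(\sigma)} .
\end{equation}
\end{theorem}

Thus the size of $\cE f$ in weak $L^{q_d}$ depends only on $|f|$, up to
constants, however $f$ oscillates. It was shown in \cite{BOS}, \S5, by means of a
lacunary example, that $L^{p_d}$ in \eqref{E} cannot be replaced by a smaller
Lorentz space. Theorem \ref{trace} says that no smaller space of any kind will
do. It also settles the endpoint restriction problem for arbitrary measures on
the curve.

\begin{corollary}\label{measures}
Let $\gamma$ be as in Theorem \ref{trace}, let $\mu\ne0$ be a positive Radon
measure on $J$, and let $1\le r<\infty$. The inequality
$\|\widehat F\circ\gamma\|_{L^r(\mu)}\le C\|F\|_{p_d,1}$ holds for all Schwartz
functions if and only if $r\le p_d$ and $d\mu=v\,d\sigma$ with
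$v\in L^{p_d/(p_d-r)}(\sigma)$.
\end{corollary}

Surjectivity is special to the endpoint. We shall see in \S\ref{best} that for
$1<p<p_d$ the space $\cR(L^p)$ does not even contain all bounded functions.

We next make \eqref{twosided} exact. Let $\beta(t)$ be the line orthogonal to
$\gamma'(t),\dots,\gamma^{(d-1)}(t)$. We assume that
\begin{equation}\label{B}
\begin{gathered}
\text{$\beta$ is injective on an open set $U\subset\{\tau\neq0\}$}\\
\text{with $\sigma(J\setminus U)=0$ and $\sigma(U)>0$.}
\end{gathered}
\end{equation}
This holds for the moment curve and for all sufficiently short nondegenerate
arcs. Its purpose is to keep different parts of the curve from contributing at
the same points $x$. Define
\[
A_d(z)=\int_{-\infty}^\infty
\exp\Big(i\frac{v^d}{d!}+i\sum_{j=1}^{d-2}z_j\frac{v^j}{j!}\Big)dv,
\qquad
c_d=\frac{2d}{q_d}\int_{\bbR^{d-2}}|A_d(z)|^{q_d}dz .
\]
We shall see that $0<c_d<\infty$. In terms of the Airy function,
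\[
c_3=\tfrac{24}7(2\pi)^7\int_\bbR|\mathrm{Ai}(z)|^7dz .
\]
The Lorentz norms are normalized as in \S\ref{prelim}.

\begin{theorem}\label{exact}
Let $d\ge3$ and let $\gamma$ be an admissible curve satisfying \eqref{E} and
\eqref{B}.

(i) For every $f\in L^{q_d}(\sigma)$,
\begin{equation}\label{limit}
\lim_{\la\to0}\la^{q_d}\meas\{x:|\cE f(x)|>\la\}=c_d\int_J|f|^{q_d}d\sigma .
\end{equation}

(ii) We have $\|\cE f\|_{q_d,\infty}\ge c_d^{1/q_d}\|f\|_{L^{q_d}(\sigma)}$.

(iii) For every $g\in L^{p_d}(\sigma)$ and $\eps>0$ there is an $F$ with
$\cR F=g$ and
\[
\|F\|_{p_d,1}\le(1+\eps)\,p_d^{-1}c_d^{-1/q_d}\|g\|_{L^{p_d}(\sigma)} .
\]

For each such curve the constants in (ii) and (iii) are best possible.
\end{theorem}

In particular the best constants do not depend on the curve. For $f=1$ and
compact $J$, \eqref{limit} expresses affine length through the volumes of level
sets of a Fourier transform. Limit formulas of a similar appearance are known
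for singular integrals \cite{Ja} and for Sobolev norms \cite{BVY}.

The new half of Theorem \ref{iso} requires neither \eqref{E} nor smoothness. Let
$\psi:[a,b]\to\bbR^d$ be continuous with $\psi_1(t)=t$, and let $V(I)$ be the
volume of the convex hull of $\psi(I)$. Given $q>2$ and a compact interval
$L\subset[a,b]$, set
\[
\omega_\delta(L)=\sup\sum_I V(I)^{1/(q-1)} .
\]
The supremum is over all finite families of nonoverlapping compact intervals
$I\subset L$ of length at most $\delta$. The limit as $\delta\to0$, the
\emph{affine variation} of $\psi$ on $L$, is a packing analogue of Oberlin's
affine measure \cite{O}.

\begin{theorem}\label{rough}
Let $d\ge2$ and $2<q<\infty$. Suppose that $m$ is a finite positive measure on
$[a,b]$ without atoms such that $\lim_{\delta\to0}\omega_\delta(L)\le m(L)$ for
all $L$. Then every $u\in L^{q,\infty}(\bbR^d)$ with spectrum in $\psi([a,b])$
has the form
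\[
u(x)=\int_a^b f(t)e^{ix\cdot\psi(t)}dm(t),
\]
where
\[
\int|f|^qdm\le C(d,q)\limsup_{\la\to0}\la^q\meas\{|u|>\la\}.
\]
\end{theorem}

\begin{corollary}\label{Cd}
Let $d\ge2$, let $\gamma$ be any admissible curve of class $C^d$, and let
$u\in L^{q_d,\infty}$ have spectrum in $\Gamma$. Then
$\widehat u=(2\pi)^d\gamma_*(f\sigma)$ with
$\|f\|_{L^{q_d}(\sigma)}\le C\|u\|_{q_d,\infty}$. If $\gamma_1(t)=t$, then $C$
depends only on $d$. If $u\in L^{q_d,r}$ for some $r<\infty$, then $u=0$.
\end{corollary}

The question of when such a $u$ must vanish was studied for submanifolds by
Agranovsky and Narayanan \cite{AN}. Guo, Iosevich, Zhang and Zorin-Kranich
\cite{GIZZ} showed that $q_d$ is the critical exponent for smooth nondegenerate
curves. Cao and Pham \cite{CP} have recently obtained uniqueness theorems in weak
$L^p$ for fractal subsets of manifolds of finite type; see also \cite{Do} for
Lorentz spaces and general sets. Corollary \ref{Cd} treats the borderline space,
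in which nonzero functions exist, and allows the torsion to vanish and change
sign arbitrarily.

We stress that our results are converses to \eqref{E}. That inequality is quoted,
and we do not enlarge the class of curves for which it is known.

\medskip

{\it Structure of the paper:} \S\ref{prelim} collects the tools. Theorem
\ref{rough} is proved in \S\ref{pfrough}. Theorems \ref{trace} and \ref{iso} and
the two corollaries are deduced in \S\ref{pftrace}. Formula \eqref{limit} is
proved in \S\ref{pflimit}. The best constants and the exponents $p<p_d$ are
treated in \S\ref{best}.

\section{Preliminaries}\label{prelim}

{\bf Lorentz spaces.} For conjugate exponents $1<p,q<\infty$ we use
\begin{align*}
\|F\|_{p,1}&=\int_0^\infty\meas\{|F|>\la\}^{1/p}d\la,\\
\|u\|_{q,\infty}&=\sup_{\la>0}\la\,\meas\{|u|>\la\}^{1/q}.
\end{align*}
The first expression is a norm. The dual of $L^{p,1}$ is $L^{q,\infty}$ with the
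norm
\begin{equation}\label{star}
\|u\|_*=\sup_{s>0}s^{-1/p}\int_0^su^*(r)dr,\qquad
\|u\|_{q,\infty}\le\|u\|_*\le p\|u\|_{q,\infty},
\end{equation}
where $u^*$ is the nonincreasing rearrangement. Convolution with a finite measure
is bounded on $L^{q,r}$, $1\le r\le\infty$. We write
\[
N(u)=\limsup_{\la\to0}\la^q\meas\{|u|>\la\}.
\]
This vanishes if $u\in L^{q,r}$ with $r<\infty$.

We need the following form of the open mapping theorem (\cite{Ru}, Theorem 4.13).
Let $T:X\to Y$ be a bounded operator between Banach spaces and let $\kappa>0$.
Then $\|T^*y^*\|\ge\kappa\|y^*\|$ for all $y^*$ if and only if $T$ maps the open
unit ball onto a set containing the open ball of radius $\kappa$.

\medskip

{\bf Functions with compact spectrum.} A function $v\in L^{q,\infty}$ with compact
spectrum is the convolution of itself with a Schwartz function, so it is smooth
and bounded. We use two versions of Bernstein's inequality.

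\begin{lemma}\label{bern}
Let $v\in L^{q,\infty}$ have spectrum in a compact convex set $Q$.

(i) If $\xi\in Q$, then
$|v(x)-e^{ix\cdot\xi}v(0)|\le C_d|x|\diam(Q)\|v\|_\infty$.

(ii) If $\|v\|_\infty\ge\la>0$, then $|Q|>0$ and
$\meas\{|v|>\la/2\}\ge C_d^{-1}|Q|^{-1}$.
\end{lemma}

\begin{proof}
A bounded function $w$ with spectrum in $\{|\xi|\le r\}$ satisfies
$\|\nabla w\|_\infty\le C_dr\|w\|_\infty$. This gives (i). If $r=1$ it also shows
that $|w|>\|w\|_\infty/2$ on a ball whose radius depends only on $d$. For every
$\eps>0$ the set $Q$ lies in an ellipsoid of volume at most $C_d|Q|+\eps$. An
affine change of the frequency variable now gives
$\meas\{|v|>\la/2\}\gtrsim(|Q|+\eps)^{-1}$. The left side is finite, and (ii)
follows.
\end{proof}

{\bf Frequency projections.} For an interval $I$ let $P_I$ be the Fourier
multiplier operator with symbol $\chi_I(\xi_1)$. Rubio de Francia's theorem
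\cite{RdF} states that on the line
$\|(\sum_I|P_Iv|^2)^{1/2}\|_r\le C_r\|v\|_r$ for $2\le r<\infty$ and any family
of nonoverlapping intervals. By Fubini's theorem we get, in $\bbR^d$,
\begin{equation}\label{rdf}
\sum_I\|P_Iv\|_r^r\le C_r^r\|v\|_r^r,\qquad2\le r<\infty .
\end{equation}
For $q>2$ the operator $P_I$ is therefore defined on
$L^{q,\infty}\subset L^2+L^{2q}$ and is bounded on $L^{q,\infty}$. It is additive
in $I$ and commutes with convolutions. Hence the spectrum of $P_Iu$ lies in the
intersection of the spectrum of $u$ with $\{\xi_1\in\overline I\}$.

\medskip

{\bf Affine variation of smooth curves.}

\begin{lemma}\label{vol}
If $\psi$ is of class $C^d$ and $q=q_d$, then
$\lim_{\delta\to0}\omega_\delta(L)\le C_d\,\sigma(L)$, where $\sigma$ is affine
arclength on $\psi$.
\end{lemma}

\begin{proof}
The volume $V(I)$ is at most $C_d$ times the largest volume of a simplex with
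vertices on $\psi(I)$. By Newton's interpolation formula, for distinct
$t_0,\dots,t_d$,
\[
\det\big(\psi(t_j)-\psi(t_0)\big)_{j=1}^d
=\prod_{i<j}(t_j-t_i)\cdot\det\big(\psi[t_0,\dots,t_j]\big)_{j=1}^d .
\]
For $t,t_0,\dots,t_j\in I$ the divided difference $\psi[t_0,\dots,t_j]$ equals
$\psi^{(j)}(t)/j!+o(1)$, uniformly as $|I|\to0$. Thus
$V(I)\le C_d(|\tau(t)|+o(1))|I|^K$ for all $t\in I$. Since $q_d-1=K$ we obtain
$V(I)^{1/K}\le C_d\sigma(I)+o(|I|)$, and we sum over $I$.
\end{proof}

\section{Proof of Theorem \ref{rough}}\label{pfrough}

We cut the curve into arcs which all contribute the same amount $\la$ to $u$.
These arcs may have very different lengths, but they can all be counted using the
distribution function of $u$ near the single height $\la$. The example in
\cite{BOS}, \S5, is built on this balance between length and amplitude. Here we
impose it on an arbitrary $u$ by a stopping time.

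Write $u_I=P_Iu$ for compact intervals $I\subset[a,b]$. The spectrum of $u_I$ lies
in $\psi(I)$. Note that $u=u_{[a,b]}$. Indeed $u=P_{[a-1,b+1]}u$, while
$P_{[a-1,a]}u$ and $P_{[b,b+1]}u$ have at most one point in their spectrum and so
vanish by Lemma \ref{bern}. Define
\[
M(\la)=\la^q\sup\sum_IV(I)^{-1},
\]
where the supremum is over finite families of nonoverlapping intervals with
$\|u_I\|_\infty\ge\la$. Constants in this section depend only on $d$ and $q$.

\begin{lemma}\label{count}
We have $M(\la)\lc\|u\|_{q,\infty}^q$ for all $\la>0$, and
$\limsup_{\la\to0}M(\la)\lc N(u)$.
\end{lemma}

\begin{proof}
Split $u$ into the parts where $|u|>\la$ and $|u|\le\la$, and apply \eqref{rdf}
to them with $r=2$ and $r=2q$, respectively. By Lemma \ref{bern} (ii) and
Chebyshev's inequality,
\begin{align*}
\sum_IV(I)^{-1}&\lc\sum_I\meas\{|u_I|>\la/2\}\\
&\lc\la^{-2}\int_{|u|>\la}|u|^2dx+\la^{-2q}\int_{|u|\le\la}|u|^{2q}dx .
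\end{align*}
With $D(s)=\meas\{|u|>s\}$ this gives
\[
M(\la)\lc\la^qD(\la)+\la^{q-2}\int_\la^\infty sD(s)ds
+\la^{-q}\int_0^\la s^{2q-1}D(s)ds .
\]
The first assertion follows from $D(s)\le\|u\|_{q,\infty}^qs^{-q}$ and $q>2$. For
the second, use $D(s)\le(N(u)+\eps)s^{-q}$ for $s\le s_0(\eps)$. The range $s>s_0$
contributes $O(\la^{q-2})$.
\end{proof}

Applied to a single interval the lemma gives
\begin{equation}\label{single}
\|u_I\|_\infty^q\lc V(I)\|u\|_{q,\infty}^q .
\end{equation}
So $\|u_I\|_\infty\to0$ uniformly as $|I|\to0$. By additivity the function
$t\mapsto\|u_{[s,t]}\|_\infty$ is continuous, and it vanishes at $t=s$.

\medskip

{\bf The stopping time.} Let $L\subset[a,b]$ be a compact interval and let
$\delta,\la>0$. First divide $L$ into $k=k(L,\delta)$ intervals of length at most
$\delta$. In each of them start from the left endpoint $s$ and stop at the first
$t$ with $\|u_{[s,t]}\|_\infty=\la$. Then start again from $t$, and continue as
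long as possible. By \eqref{single} the process ends after finitely many steps.

We obtain a partition $\mathcal P$ of $L$ of mesh at most $\delta$. It consists of
$n$ \emph{full} intervals, for which $\|u_I\|_\infty=\la$, and at most $k$ others,
for which $\|u_I\|_\infty\le\la$. Hence
\begin{equation}\label{sumP}
\sum_{I\in\mathcal P}\|u_I\|_\infty\le\la n+\la k .
\end{equation}
Writing $1=V(I)^{-1/q}V(I)^{1/q}$ and applying H\"older's inequality, we also get
\begin{equation}\label{holder}
(\la n)^q\le\omega_\delta(L)^{q-1}\cdot\la^q\sum_{I\text{ full}}V(I)^{-1}.
\end{equation}

{\bf The density.} Consider the additive interval function $\nu(I)=u_I(0)$. Let
$L_1,\dots,L_l$ be nonoverlapping and let $\eps>0$. Choose $\delta$ so that
$\omega_\delta(L_i)\le m(L_i)+\eps$ for all $i$. Carry out the construction in
every $L_i$ with the same $\la$, obtaining numbers $n_i$ and $k_i$. The full
intervals from all the $L_i$ form one nonoverlapping family. Thus \eqref{holder}
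yields
\[
\sum_{i=1}^l\frac{(\la n_i)^q}{(m(L_i)+\eps)^{q-1}}\le M(\la).
\]
By \eqref{sumP} we have $|\nu(L_i)|\le\la n_i+\la k_i$, and $k_i$ does not depend
on $\la$. We let $\la\to0$ and then $\eps\to0$. It follows that $\nu(L)=0$
whenever $m(L)=0$, and that
\begin{equation}\label{riesz}
\sum_{i:\,m(L_i)>0}\frac{|\nu(L_i)|^q}{m(L_i)^{q-1}}\lc N(u).
\end{equation}

This is F. Riesz's criterion for an $L^q$ density. In detail, let $f_j$ equal
$\nu(L)/m(L)$ on each interval $L$ of the $j$th dyadic partition of $[a,b]$. By
\eqref{riesz} the $f_j$ form a martingale bounded in $L^q(m)$. Its limit $f$
satisfies $\int|f|^qdm\lc N(u)$, and
\begin{equation}\label{nuf}
\nu(L)=\int_Lf\,dm
\end{equation}
for all dyadic $L$. Both sides of \eqref{nuf} are continuous in the endpoints of
$L$, so it holds for all intervals.

\medskip

{\bf The representation.} Now take $L=[a,b]$ and $\la=1/k(L,\delta)$. By
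\eqref{sumP}, \eqref{holder} and Lemma \ref{count}, the sums
$\sum_{I\in\mathcal P}\|u_I\|_\infty$ remain bounded as $\delta\to0$. Pick points
$t_I\in I$. Since $u=\sum_{I\in\mathcal P}u_I$, Lemma \ref{bern} (i) gives
\[
\Big|u(x)-\sum_{I\in\mathcal P}e^{ix\cdot\psi(t_I)}\nu(I)\Big|
\lc|x|\max_{I\in\mathcal P}\diam\psi(I)\sum_{I\in\mathcal P}\|u_I\|_\infty .
\]
The right side tends to $0$ with $\delta$. By \eqref{nuf} the sum on the left tends
to $\int fe^{ix\cdot\psi}dm$. \qed

\section{Proof of Theorems \ref{trace} and \ref{iso}}\label{pftrace}

From now on $p=p_d$ and $q=q_d$.

\begin{proof}[Proof of Corollary \ref{Cd}]
If $\gamma_1(t)=t$ and $J$ is compact, apply Theorem \ref{rough} with
$m=C_d\sigma$, as we may by Lemma \ref{vol}.

Suppose that $\gamma_1(t)=t$ and $J$ is unbounded. Let $\chi\in C_c^\infty(\bbR)$
equal $1$ on $[-1,1]$, and put $u_n=\chi(D_1/n)u$. Then
$\|u_n\|_{q,\infty}\lc\|u\|_{q,\infty}$, and the spectrum of $u_n$ lies in a compact
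subarc. Hence $\widehat{u_n}=(2\pi)^d\gamma_*(f_n\sigma)$ with
$\|f_n\|_{L^q(\sigma)}\le C_d\|u\|_{q,\infty}$. Since $\widehat{u_n}=\widehat u$ on
$\{|\xi_1|<n\}$, the $f_n$ agree on $(-n,n)$ with a single function $f$, which has
the required properties.

Finally let $\gamma$ be a compact embedded arc. Choose finitely many
$\chi_i\in C_c^\infty(\bbR^d)$ with $\sum\chi_i=1$ near $\Gamma$, such that
$\Gamma\cap\operatorname{supp}\chi_i$ lies in a subarc which is a $C^d$ graph over
one of the coordinate axes. Affine arclength does not depend on the
parametrization. So the first case applies to each $\chi_i(D)u$, and we add the
results.

If $u\in L^{q,r}$ with $r<\infty$, then in each case the localized functions have
$N=0$, and their densities vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By \eqref{E} and duality, $\cE:L^q(\sigma)\to L^{q,\infty}$ is bounded. The
identity $\widehat{\cE f}=(2\pi)^d\gamma_*(f\sigma)$ is clear for compactly
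supported $f$. It extends to all $f\in L^q(\sigma)$ because $\gamma$ is proper. So
$\cE f$ has spectrum in $\Gamma$, and it determines $f$ because $\gamma$ is
injective. Corollary \ref{Cd} gives both the lower bound in \eqref{twosided} and
the description of the range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
We have
\begin{equation}\label{adjoint}
\int\cR F\,\overline f\,d\sigma=\int F\,\overline{\cE f}\,dx,
\qquad F\in L^{p,1},\ f\in L^q(\sigma).
\end{equation}
By \eqref{twosided} the adjoint of $\cR$ is bounded below, so $\cR$ is onto.

Let $X_0$ be the closure described in the theorem. Clearly $X_0\subset\ker\cR$.
Suppose that $u\in L^{q,\infty}$ and $\int F\overline u=0$ for all $F\in X_0$. Then
$u$ has spectrum in $\Gamma$, so $u=\cE f$ by Theorem \ref{iso}. By
\eqref{adjoint}, $u$ annihilates $\ker\cR$. The Hahn--Banach theorem gives
$X_0=\ker\cR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{measures}]
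Sufficiency follows from \eqref{E} and H\"older's inequality. Conversely, assume
the inequality. For compact $I\subset J$ the bounded function
$\int_Ie^{ix\cdot\gamma(t)}d\mu(t)$ then defines a bounded functional on $L^{p,1}$,
so it belongs to $L^{q,\infty}$. By Corollary \ref{Cd}, $d\mu=v\,d\sigma$ for some
$v\ge0$.

By density and Fatou's lemma, $\int|\cR F|^rv\,d\sigma\lc\|F\|_{p,1}^r$ for all
$F\in L^{p,1}$. Theorem \ref{trace} and the open mapping theorem then give
\[
\int|g|^rv\,d\sigma\lc\|g\|_{L^p(\sigma)}^r\qquad\text{for all }g\in L^p(\sigma).
\]
If $r\le p$ this means that $v\in L^{p/(p-r)}(\sigma)$. If $r>p$ it forces $v=0$,
since $\sigma$ has no atoms.
\end{proof}

\section{The distribution function: proof of \eqref{limit}}\label{pflimit}

We may assume that $U$ lies in the interior of $J$. We first take
$f\in C_c^\infty(U)$ and write
\[
u(x)=\cE f(x)=\int h(t)e^{ix\cdot\gamma(t)}dt,\qquad h=f|\tau|^{1/K}.
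\]
Let $S\subset S'\subset U$ be finite unions of compact intervals, with
$\operatorname{supp}h\subset S$ and $S$ in the interior of $S'$. Constants may now
depend on $\gamma$, $h$, $S$ and $S'$. Put
\[
y_j(x,t)=x\cdot\gamma^{(j)}(t).
\]
For each $t\in S'$ the functions $y_1,\dots,y_d$ are linear coordinates on $\bbR^d$
with determinant $\tau(t)$, and $\max_{j\le d}|y_j(x,t)|\approx|x|$.

We use van der Corput's lemma in the usual form (\cite{St}, Chapter VIII). If
$|\phi^{(j)}|\ge\Lambda$ on an interval, with $\phi'$ monotone when $j=1$, then the
integral of $he^{i\phi}$ over that interval is $O(\Lambda^{-1/j})$. The next lemma
is a smooth version of an estimate for polynomial phases in \cite{ACK}.

\begin{lemma}\label{ack}
For $|x|\ge1$ we have $|u(x)|\lc1/H(x)$, where
\[
H(x)=\min_{t\in S}\max_{1\le j\le d}|y_j(x,t)|^{1/j}.
\]
\end{lemma}

\begin{proof}
Since $|\partial_ty_j|\lc|x|$, we can divide $S$ into $O(1)$ intervals on each of
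which $|y_l|\gtrsim|x|$ for some $l\le d$. If $l=1$, integration by parts gives
$O(|x|^{-1})$, and $H\lc|x|$.

Let $l\ge2$. By Rolle's theorem each $y_j$ with $j<l$ takes any value at most $d$
times on the interval. We may therefore subdivide into $O(1)$ open pieces on which
$y_1$ is monotone and each inequality $|y_j|\ge H^j$, $j<l$, is either always true
or always false. If one of them is true, the piece contributes $O(1/H)$. Otherwise
$|y_j|\ge H^j$ for some $j\ge l$ at every point of the piece, so that
$H\lc|x|^{1/l}$. The $l$th derivative then gives the bound
$O(|x|^{-1/l})=O(1/H)$.
\end{proof}

For $t\in S'$, $\rho>0$ and $z\in\bbR^{d-2}$, let $x=X_\pm(t,\rho,z)$ be the point
defined by
\[
y_j(x,t)=\pm z_j\rho^j\ \ (j\le d-2),\qquad y_{d-1}(x,t)=0,\qquad
y_d(x,t)=\pm\rho^d .
\]
We compute the Jacobian. If the values $y_1,\dots,y_d$ are held fixed, then
$\partial_tx\cdot\gamma^{(d-1)}(t)=-y_d$. Consequently
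\[
dx=|y_d|\,|\tau(t)|^{-1}dt\,dy_1\cdots dy_{d-2}\,dy_d .
\]
Since $d+(d-1)+\tfrac12(d-1)(d-2)=K$, this becomes
\begin{equation}\label{jac}
dx=d\cdot\rho^K|\tau(t)|^{-1}dt\,d\rho\,dz .
\end{equation}
For $Z\ge1$ let $\Omega(Z,\la)$ be the union of the images under $X_+$ and $X_-$ of
\[
\{(t,\rho,z):\ t\in S',\ Z^{-1}\le\la\rho\le Z,\ |z|\le Z\}.
\]
Almost all of the level set lies in this region.

\begin{lemma}\label{outside}
For small $\la$ we have $\meas\{|u|>\la\}\lc\la^{-q}$. For every $\eps\in(0,1)$
there is a $Z$ such that
\[
\limsup_{\la\to0}\la^q\meas\big(\{|u|>\la\}\setminus\Omega(Z,\la)\big)\lc\eps .
\]
\end{lemma}

\begin{proof}
We may ignore the unit ball. If $|u(x)|>\la$, then by Lemma \ref{ack} there is a
$t\in S$ with $|y_j(x,t)|\le R^j$ for all $j\le d$, where $R=C/\la$. In particular
$|x|\lc R^d$. Fix $\ell\ge1$. For large $R$ and $|s-t|\le\ell/R$, Taylor's formula
gives
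\begin{equation}\label{taylor}
|y_j(x,s)|\le C_\ell R^j,\qquad|y_d(x,s)-y_d(x,t)|\lc\ell R^{d-1}.
\end{equation}

Suppose first that $|y_d(x,t)|\le\eps R^d$. Choose a $1/R$-net $\{t_i\}$ in $S$ with
$O(R)$ points. For large $R$, \eqref{taylor} with $\ell=1$ places $x$ in one of the
parallelepipeds
\[
\{x:\ |y_j(x,t_i)|\le C_1R^j\text{ for }j<d,\ \ |y_d(x,t_i)|\le2\eps R^d\}.
\]
Their total volume is $O(\eps R^{K+1})=O(\eps\la^{-q})$. With $\eps=1$ this case
covers all $x$, which proves the first assertion.

Now suppose that $|y_d(x,t)|>\eps R^d$, and take $\ell=2/\eps$. For large $R$ we have
$\eps R^d/2\le|y_d(x,s)|\le2R^d$ whenever $|s-t|\le\ell/R$. As
$|y_{d-1}(x,t)|\le R^{d-1}$, the function $y_{d-1}(x,\cdot)$ has a zero $s$ in this
interval, and $s\in S'$. By \eqref{taylor}, $x=X_\pm(s,\rho,z)$ with $\la\rho$,
$(\la\rho)^{-1}$ and $|z|$ bounded in terms of $\eps$.
\end{proof}

We next determine the size of $u$ on $\Omega(Z,\la)$. The case of small $z$ is
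closely related to \cite{BGGIST}, Lemma 5.1.

\begin{lemma}\label{inside}
Fix $Z$. There is a $\rho_0$ such that on $\{t\in S',\ \rho\ge\rho_0,\ |z|\le Z\}$ the
maps $X_\pm$ are injective and have disjoint images. Moreover
\[
\lim_{\rho\to\infty}\rho\,|u(X_\pm(t,\rho,z))|=|h(t)|\,|A_d(z)|,
\]
uniformly for $t\in S'$ and $|z|\le Z$.
\end{lemma}

\begin{proof}
Let $b(t)\in\beta(t)$ be normalized by $b(t)\cdot\gamma^{(d)}(t)=1$. Then
$x=X_\pm(t,\rho,z)$ equals $\pm\rho^d(b(t)+O_Z(\rho^{-2}))$. Hence there is an
$\eta>0$ such that, for large $\rho$,
\begin{equation}\label{near}
|y_d(x,s)|\ge\rho^d/2\qquad\text{if }|s-t|\le\eta .
\end{equation}
If $s\in S'$ and $|s-t|\ge\eta$, then $b(t)\notin\beta(s)$ by \eqref{B}. By
compactness, for large $\rho$,
\begin{equation}\label{far}
\max_{j\le d-1}|y_j(x,s)|\gtrsim\rho^d\qquad\text{if }s\in S',\ |s-t|\ge\eta .
\end{equation}

Suppose that $x$ also has parameters $(t',\rho',z')$, with either sign. Then
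$\rho'\approx|x|^{1/d}\approx\rho$, and $y_j(x,t')=O_Z(\rho^{d-2})$ for $j<d$. So
$|t-t'|<\eta$ by \eqref{far}. By \eqref{near} the function $y_{d-1}(x,\cdot)$ is
strictly monotone between $t$ and $t'$. It vanishes at both points, so $t=t'$. The
sign, $\rho$ and $z$ are then determined by $x$.

For the asymptotics fix a large $\ell$ and split the integral defining $u(x)$ into
three parts.

The part $|s-t|\ge\eta$ is $O(\rho^{-d/(d-1)})=o(\rho^{-1})$. This follows from
\eqref{far} after subdividing into $O(1)$ intervals as in Lemma \ref{ack}.

For $\ell/\rho\le|s-t|\le\eta$ we have $|y_{d-1}(x,s)|\ge\ell\rho^{d-1}/2$ by
\eqref{near}. As $d-1\ge2$, this part is $O(\rho^{-1}\ell^{-1/(d-1)})$.

In the remaining part put $s=t+v/\rho$. Let $P_z(v)$ be the polynomial phase in the
definition of $A_d(z)$. Then
\[
x\cdot\gamma(t+v/\rho)=x\cdot\gamma(t)\pm P_z(v)+O(\ell^{d+1}/\rho),
\qquad|v|\le\ell .
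\]
Thus this part equals
\[
\rho^{-1}e^{ix\cdot\gamma(t)}\Big(h(t)\int_{-\ell}^\ell e^{\pm iP_z(v)}dv+o(1)\Big).
\]
Since $P_z^{(d-1)}(v)=v$, the integral of $e^{iP_z}$ over $|v|\ge\ell$ converges and
is $O(\ell^{-1/(d-1)})$, uniformly in $z$. We finish by letting $\rho\to\infty$ and
then $\ell\to\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of \eqref{limit}]
Use \eqref{jac} and substitute $r=\la\rho$. By Lemma \ref{inside} and dominated
convergence,
\begin{multline*}
\lim_{\la\to0}\la^q\meas\big(\{|u|>\la\}\cap\Omega(Z,\la)\big)\\
=2d\int_{S'}\int_{|z|\le Z}\int_{1/Z}^Z
\chi_{\{r<|h(t)A_d(z)|\}}\,r^Kdr\,dz\,\frac{dt}{|\tau(t)|}.
\end{multline*}
As $Z\to\infty$ the right side increases to
\[
\frac{2d}q\int|A_d(z)|^qdz\int\frac{|h(t)|^q}{|\tau(t)|}dt
=c_d\int|f|^qd\sigma ,
\]
because $q/K-1=1/K$. The first assertion of Lemma \ref{outside} shows that
$c_d<\infty$. Also $c_d>0$, since $A_d$ is continuous and $A_d(0)\ne0$. The second
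assertion of that lemma now gives \eqref{limit} for $f\in C_c^\infty(U)$.

Such functions are dense in $L^q(\sigma)$, by \eqref{B}. Write a general $f$ as
$f_0+f_1$ with $f_0\in C_c^\infty(U)$. For $0<\theta<1$, the dual form of \eqref{E}
gives
\[
\la^q\meas\{|\cE f|>\la\}
\le\la^q\meas\{|\cE f_0|>(1-\theta)\la\}+(B/\theta)^q\|f_1\|_{L^q(\sigma)}^q .
\]
The same inequality holds with $f$ and $f_0$ interchanged. We let $\la\to0$, then
$\|f_1\|_{L^q(\sigma)}\to0$, and finally $\theta\to0$.
\end{proof}

\section{Best constants and other exponents}\label{best}

\begin{proof}[Proof of Theorem \ref{exact} (ii) and (iii)]
Part (ii) is immediate from \eqref{limit}. For $f\ne0$ that formula also shows that
\[
\lim_{s\to\infty}s^{1/q}(\cE f)^*(s)=c_d^{1/q}\|f\|_{L^q(\sigma)}.
\]
Letting $s\to\infty$ in \eqref{star}, we find
\begin{equation}\label{lowstar}
\|\cE f\|_*\ge p\,c_d^{1/q}\|f\|_{L^q(\sigma)} .
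\end{equation}
By \eqref{adjoint} and the open mapping theorem as stated in \S\ref{prelim},
\eqref{lowstar} is equivalent to (iii).

A smaller constant in (iii) would give a larger one in \eqref{lowstar}. Since
$\|\cdot\|_*\le p\|\cdot\|_{q,\infty}$, it would then give a larger one in (ii). So
it suffices to prove that (ii) is sharp.

Fix $0<\theta<1/2$ and an integer $n$. We choose inductively functions
$f_1,\dots,f_n$ with disjoint supports and $\|f_j\|_{L^q(\sigma)}=1$, and numbers
$\la_1>\dots>\la_n>0$. Put $g_j=f_1+\dots+f_j$, $g_0=0$ and $\la_0=\infty$. Once
$f_j$ is chosen, \eqref{limit} provides $\la_j<\la_{j-1}$ with
\begin{equation}\label{ind}
\la^q\meas\{|\cE g_j|>\la\}\le c_dj+1\qquad\text{for }\la\le\la_j .
\end{equation}
For $f_{j+1}$ we take the normalized characteristic function of an interval so short
that
\[
\|\cE f_{j+1}\|_\infty\le\|f_{j+1}\|_{L^1(\sigma)}\le\theta2^{-j}\la_j .
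\]

Let $\la_{j+1}<\la\le\la_j$ with $0\le j<n$. Then
$\sum_{i\ge j+2}\|\cE f_i\|_\infty\le\theta\la$, and therefore
\[
\{|\cE g_n|>\la\}\subset\{|\cE g_j|>(1-2\theta)\la\}\cup\{|\cE f_{j+1}|>\theta\la\}.
\]
We estimate the first set by \eqref{ind} and the second by \eqref{E}. For
$\la\le\la_n$ we use \eqref{ind} with $j=n$ directly. Altogether
\[
\|\cE g_n\|_{q,\infty}^q\le(1-2\theta)^{-q}(c_dn+1)+(B/\theta)^q .
\]
Since $\|g_n\|_{L^q(\sigma)}^q=n$, the claim follows by letting $n\to\infty$ and then
$\theta\to0$.
\end{proof}

Finally we show that below the endpoint the trace space is not a Lebesgue or Lorentz
space on the curve.

\begin{proposition}\label{below}
Let $\gamma$ be a compact arc satisfying \eqref{E}, with $\sigma\neq0$, and let
$1<r<p_d$. Then some $g\in L^\infty(\sigma)$ is not of the form $\cR F$ with
$F\in L^r(\bbR^d)$.
\end{proposition}

\begin{proof}
By \eqref{E} and the trivial $L^\infty$ bound, $\cE$ maps $L^\infty(\sigma)$ to $L^s$
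for every $s>q$. In particular $\cR:L^r\to L^1(\sigma)$ is bounded.

Divide $J$ into $n$ intervals $I$ of equal $\sigma$-measure. Let
$f=\sum\pm\chi_I$ with independent random signs, and put
$G_n=(\sum|\cE\chi_I|^2)^{1/2}$. Fix $s\in(q,r')$. We have
$\|G_n\|_\infty\lc n^{-1/2}$, and Khintchine's inequality gives
$\|G_n\|_s^s\lc\mathbb E\|\cE f\|_s^s\lc1$. Hence
\[
\mathbb E\|\cE f\|_{r'}^{r'}\lc\|G_n\|_{r'}^{r'}\lc n^{-(r'-s)/2}.
\]
So there are functions $f_n$ with $|f_n|=1$ and $\|\cE f_n\|_{r'}\to0$.

Suppose that $L^\infty(\sigma)\subset\cR(L^r)$, and give $\cR(L^r)$ the quotient norm.
By the closed graph theorem the inclusion is bounded. Thus $f_n=\cR F_n$ with
$\|F_n\|_r\le C$. But then
\[
\sigma(J)=\int\cR F_n\,\overline{f_n}\,d\sigma=\int F_n\,\overline{\cE f_n}\,dx\to0,
\]
a contradiction.
\end{proof}

\end{document}
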